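\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Projectively equivariant quantizations]{Projectively equivariant quantizations over $\mathbb{R}^{p|q}$ from a factorization of the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\dive}{\operatorname{div}}
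\newcommand{\Qa}{Q_{\mathrm{Aff}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mathonet and Radoux on $\pgl(p+1|q)$-equivariant quantizations over $\R^{p|q}$. It rests on one identity, valid for all $p$ and $q$: up to an additive constant, the Casimir operator of $\gl(p+1|q)$ on differential operators is a product of two simple factors. From it we read off existence, uniqueness, the critical values and the explicit formula. The one-parameter family that appears for $q=p+1$ needs only one more check, on vector fields. No Killing form, highest weight theory or invariant theory is used.
\end{abstract}

\maketitle

MSC(2020): 17B66, 58A50

{\bf Keywords:} Equivariant quantization, projective superalgebra, Casimir operator.

\section{Introduction}

Let $\D_{\lambda,\mu}$ be the space of differential operators from $\lambda$-densities to $\mu$-densities and let $\S_\delta$, with $\delta=\mu-\lambda$, be its space of symbols. A \emph{projectively equivariant quantization} identifies these two spaces in a way that respects principal symbols and commutes with the projective vector fields. In the purely even setting, P.~Lecomte and V.~Ovsienko \cite{LO} introduced this notion and proved existence and uniqueness for $\delta=0$. Other values of $\delta$ are treated in \cite{Lec,DO}.

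P.~Mathonet and F.~Radoux \cite{MR} solved the problem over the superspace $\R^{p|q}$. Their theorem, which we reprove here, has two parts:
\begin{itemize}
\item if $q\neq p+1$ and $\delta$ avoids an explicit set of critical values, there is exactly one $\pgl(p+1|q)$-equivariant quantization, and it is an explicit combination of powers of a divergence operator (Theorem~\ref{main});
\item if $q=p+1$, there is a one-parameter family of such quantizations for all $\lambda$ and $\mu$ (Theorem~\ref{special}).
\end{itemize}

The proof in \cite{MR} uses the Casimir method of C.~Duval, P.~Lecomte and V.~Ovsienko \cite{DLO}, in the form developed in \cite{BHMP,BM}. It first compares the actions of quadratic vector fields on operators and on symbols. It then computes the Casimir operator on symbols by means of dual bases and highest weights, separately for $p=q$, for $q=p+1$ and for the remaining dimensions. Finally it deduces the Casimir operator on differential operators. The direct proof of \cite{LO}, for $q=0$ and $\delta=0$, also has three computational inputs: the action of quadratic fields on operators, their commutator with the divergence, and the Casimir operator on symbols. A third route, due to T.~Leuther and F.~Radoux \cite{LR}, adapts the method of M.~Bordemann \cite{Bor}. It gives existence on supermanifolds through Thomas connections when $p-q\neq\pm1$.

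We keep the eigenvector argument of \cite{DLO,MR} and replace the computations that precede it by a single one. We work with $\gl(p+1|q)$, which has a quadratic Casimir element in every superdimension. In homogeneous coordinates each of its generators is a coordinate times a derivative, and it acts on an operator by a left multiplication minus a right multiplication. In the Casimir operator, the left--left and right--right terms are then constants, while the mixed terms factor (Proposition~\ref{factor}). The two factors provide the numerators of the quantization formula and the eigenvalues whose differences are its denominators. The action of quadratic fields on symbols never has to be written down.

The ingredients of this computation are classical. The operators $y^A$ and $\partial_A^s$ below are the flat super versions of the canonical tractor and of Thomas's $D$-operator \cite{BEG}, and expanding a Casimir element in a Weyl algebra is familiar from the theory of dual pairs \cite{Howe}. Our contribution is the factorization on $\D_{\lambda,\mu}$ and the resulting shortcut, which we have not seen elsewhere. We use no result of the papers cited above.

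\section{Notation and problem setting}

We follow the conventions of \cite{MR} and put $n=p-q$. The coordinates $y^1,\ldots,y^p$ of $\R^{p|q}$ are even and $y^{p+1},\ldots,y^{p+q}$ are odd. Lower case indices $i,j$ run from $1$ to $p+q$ and have the parity of the corresponding coordinate. Capital indices run from $0$ to $p+q$, the index $0$ being even. In an exponent of $-1$, an index or a homogeneous object stands for its parity. Derivatives act from the left, and brackets are supercommutators.

\subsection{Densities}
Let $\F=C^\infty(\R^{p|q})$ and $\partial_i=\partial/\partial y^i$. A vector field $X=\sum_iX^i\partial_i$ has divergence $\dive X=\sum_i(-1)^{iX^i}\partial_iX^i$. The module $\F_\lambda$ of $\lambda$-densities is the space $\F$ with the action
\[L^\lambda_X=X+\lambda\dive X .\]
That this is a representation amounts to the usual identity
\begin{equation}\label{cocycle}
\dive[X,Y]=X(\dive Y)-(-1)^{XY}Y(\dive X).
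\end{equation}

\subsection{Differential operators and symbols}
Let $\D$ be the algebra of differential operators on $\F$, and let $\D^k$ consist of those of order at most $k$. The module $\D_{\lambda,\mu}$ is the space $\D$ with the action
\[\L_XP=L^\mu_X\circ P-(-1)^{XP}P\circ L^\lambda_X .\]
Each $\D^k$ is a submodule. The module of \emph{symbols} is $\S_\delta=\bigoplus_k\S^k_\delta$, where $\S^k_\delta=\D^k/\D^{k-1}$ and $\delta=\mu-\lambda$. We write $L_X$ for the induced action. The quotient map $\sigma_k\colon\D^k\to\S^k_\delta$ is the \emph{principal symbol}, and it is equivariant by definition.

Concretely, $\S_\delta$ is the supercommutative polynomial algebra $\F[\xi_1,\ldots,\xi_{p+q}]$, where $\xi_i=\sigma_1(\partial_i)$. Since
\begin{equation}\label{Lexp}
\L_XP=[X,P]+\delta(\dive X)P+\lambda[\dive X,P]
\end{equation}
and the last term has lower order than $P$, the action $L_X$ is the ordinary Lie derivative of supersymmetric contravariant tensor fields of weight $\delta$.

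With $\partial_{y^i}$ and $\partial_{\xi_i}$ the partial derivatives of $\F[\xi]$, the \emph{degree} and \emph{divergence} operators on symbols are
\[
K=\sum_i\xi_i\partial_{\xi_i},\qquad
\dive=\sum_i\partial_{y^i}\partial_{\xi_i}=\sum_i(-1)^i\partial_{\xi_i}\partial_{y^i}.
\]
Thus $K=k\,\Id$ on $\S^k_\delta$, and $\dive$ maps $\S^k_\delta$ to $\S^{k-1}_\delta$. On $\S^1_\delta$ it is the divergence of vector fields.

\subsection{The projective superalgebra of vector fields}
Let $\euler=\sum_iy^i\partial_i$ be the Euler field. The superalgebra $\pgl(p+1|q)$ acts on $\R^{p|q}$ through the span of the \emph{projective vector fields}
\[
X^0_j=\partial_j,\qquad X^i_j=y^i\partial_j,\qquad X^0_0=-\euler,\qquad X^i_0=-y^i\euler .
\]
Their divergences are, in the same order,
\begin{equation}\label{divs}
0,\qquad(-1)^i\delta^i_j,\qquad-n,\qquad-(n+1)y^i .
\end{equation}

\subsection{Projectively equivariant quantizations}
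A \emph{quantization} is a linear bijection $Q\colon\S_\delta\to\D_{\lambda,\mu}$ such that $Q(S)\in\D^k$ and $\sigma_k(Q(S))=S$ for all $k$ and all $S\in\S^k_\delta$. It is \emph{projectively equivariant} if $\L_X\circ Q=Q\circ L_X$ for every projective vector field $X$. No continuity or locality is assumed.

The conditions on $Q(S)$ already force bijectivity, by induction on the order. The problem is therefore to find, for each $k$, the equivariant linear sections of $\sigma_k$.

\section{Construction of the quantization}

From now on we set
\[w=(n+1)\lambda,\qquad v=(n+1)\mu,\qquad d=v-w=(n+1)\delta .\]
Nothing is assumed about $p$, $q$, $\lambda$ or $\mu$ in this section.

\subsection{Homogeneous coordinates}
For $s\in\R$, define elements of $\D$ by
\[
y^0=1,\qquad\partial^s_0=-\euler-s,\qquad\partial^s_i=\partial_i,\qquad e^A_B(s)=y^A\circ\partial^s_B .
\]

\begin{lemma}\label{homog}
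The operators $e^A_B=e^A_B(s)$ satisfy the relations of the matrix units of $\gl(p+1|q)$,
\begin{equation}\label{gl}
[e^I_J,e^A_B]=\delta^A_J\,e^I_B-(-1)^{(I+J)(A+B)}\delta^I_B\,e^A_J .
\end{equation}
Moreover,
\begin{gather}
L^\lambda_{X^A_B}=e^A_B\bigl((n+1)\lambda\bigr)+\lambda(-1)^A\delta^A_B,\label{dens}\\
\sum_Ay^A\circ\partial^s_A=-s,\qquad\sum_A(-1)^A\partial^s_A\circ y^A=n-s .\label{contr}
\end{gather}
\end{lemma}

\begin{proof}
Identify $f\in\F$ with the function $(Y^0)^{-s}f(Y^1/Y^0,\ldots,Y^{p+q}/Y^0)$ on the half-space $Y^0>0$ of $\R^{p+1|q}$. By the chain rule, $e^A_B(s)$ becomes the linear vector field $Y^A\partial/\partial Y^B$, whence (\ref{gl}). Formula (\ref{dens}) restates (\ref{divs}). The first identity in (\ref{contr}) is the definition of $\partial^s_0$, and the second follows from $(-1)^i\partial_i\circ y^i=(-1)^i+y^i\partial_i$.
\end{proof}

\subsection{The affine quantization map}
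We identify the vector spaces $\S_\delta$ and $\D$ by the (non-equivariant) quantization
\[
\Qa(f\,\xi_{i_1}\cdots\xi_{i_k})=f\,\partial_{i_1}\cdots\partial_{i_k}.
\]
In particular $K$ and $\dive$ now act on $\D$.

For homogeneous $T,P\in\D$, put $\ell(T)P=TP$ and $\rho(T)P=(-1)^{TP}PT$. By associativity, left and right multiplications supercommute with each other, and
\[\ell(TT')=\ell(T)\ell(T'),\qquad\rho(TT')=(-1)^{TT'}\rho(T')\rho(T).\]
We abbreviate
\[
\ell^A=\ell(y^A),\qquad\ell_A=\ell(\partial^v_A),\qquad\rho^A=\rho(y^A),\qquad\rho_A=\rho(\partial^w_A).
\]
Applying $\ell$ and $\rho$ to (\ref{contr}) gives
\begin{equation}\label{four}
\begin{aligned}
\sum_A\ell^A\ell_A&=-v,&\qquad\sum_A(-1)^A\ell_A\ell^A&=n-v,\\
\sum_A(-1)^A\rho_A\rho^A&=-w,&\sum_A\rho^A\rho_A&=n-w .
\end{aligned}
\end{equation}

\begin{lemma}\label{mult}
We have $\rho^0=\ell^0$ and
\[
\rho^i-\ell^i=(-1)^i\partial_{\xi_i},\qquad\rho_i=\xi_i,\qquad\ell_i=\partial_{y^i}+\xi_i .
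\]
\end{lemma}

\begin{proof}
Both $\rho^0$ and $\ell^0$ are the identity. The map $\rho^i-\ell^i=-[y^i,\cdot\,]$ is a superderivation of $\D$ that kills $\F$ and sends $\partial_j$ to $(-1)^i\delta^i_j$. It therefore acts on $f\partial_{i_1}\cdots\partial_{i_k}$ as $(-1)^i\partial_{\xi_i}$. The formula for $\rho_i$ holds because the $\partial_j$ supercommute, and the one for $\ell_i$ is the Leibniz rule.
\end{proof}

\subsection{The Casimir operator}
Consider the following operators on $\D$:
\[
G^A_B=\ell\bigl(e^A_B(v)\bigr)-\rho\bigl(e^A_B(w)\bigr)=\ell^A\ell_B-(-1)^{AB}\rho_B\rho^A .
\]
They give the natural action of $\gl(p+1|q)$ on linear maps between two of its representations, so they satisfy (\ref{gl}). By (\ref{dens}), $G^A_B$ differs from $\L_{X^A_B}$ by a constant.

\begin{definition}
The \emph{Casimir operator} of $\D_{\lambda,\mu}$ is $\Omega=\sum_{A,B}(-1)^BG^A_BG^B_A$.
\end{definition}

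It is standard that $\Omega$ commutes with every $G^I_J$, and hence with the action of the projective vector fields. Indeed, if $\epsilon$ is the parity of $G^I_J$, then (\ref{gl}) gives
\begin{align*}
[G^I_J,\Omega]={}&\sum_B(-1)^BG^I_BG^B_J-\sum_A(-1)^{I+\epsilon(A+I)}G^A_JG^I_A\\
&+\sum_A(-1)^{J+\epsilon(A+J)}G^A_JG^I_A-\sum_B(-1)^BG^I_BG^B_J ,
\end{align*}
which vanishes because $(I+J)(1+\epsilon)$ is even.

The whole construction depends on the next identity.

\begin{proposition}\label{factor}
On $\D_{\lambda,\mu}$ we have
\[
\Omega=v(v-n)+w(w-n)+2\,(K+w)(K+n-v+\dive).
\]
\end{proposition}

\begin{proof}
Expand $G^A_BG^B_A$ into four terms. By (\ref{four}), the two unmixed terms contribute
\[
\sum_{A,B}(-1)^B\ell^A\ell_B\ell^B\ell_A=v(v-n),\qquad
\sum_{A,B}(-1)^B\rho_B\rho^A\rho_A\rho^B=w(w-n).
\]
Since $\rho_B\rho^A\ell^B\ell_A=(-1)^{A+B}\ell^B\ell_A\rho_B\rho^A$, exchanging $A$ and $B$ shows that the two mixed terms have the same sum, namely
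\[
-\sum_{A,B}(-1)^{B+AB}\ell^A\ell_B\rho_A\rho^B
=-\Bigl(\sum_A\ell^A\rho_A\Bigr)\Bigl(\sum_B(-1)^B\ell_B\rho^B\Bigr).
\]
Lemma~\ref{mult} and (\ref{four}) evaluate the two factors:
\begin{align*}
\sum_A\ell^A\rho_A&=\sum_A(-1)^A\rho_A\ell^A
=\sum_A(-1)^A\rho_A\rho^A-\sum_i\rho_i\partial_{\xi_i}=-w-K,\\
\sum_B(-1)^B\ell_B\rho^B&=\sum_B(-1)^B\ell_B\ell^B+\sum_i\ell_i\partial_{\xi_i}=n-v+\dive+K.\qedhere
\end{align*}
\end{proof}

Multiplying out and removing the constant term, we obtain
\begin{equation}\label{C}
\cc:=\tfrac12\bigl(\Omega-d(d-n)\bigr)=K(K+n-d)+(K+w)\dive .
\end{equation}

\section{The explicit construction}

\subsection{Critical values}
By (\ref{C}), the operator induced by $\cc$ on $\S^k_\delta=\D^k/\D^{k-1}$ is multiplication by $\alpha_k=k(k+n-d)$. We have
\[\alpha_k-\alpha_{k-r}=r\,(n+2k-r-d).\]

\begin{definition}
The degree $k\geqslant0$ is \emph{regular} if $d\neq n+2k-r$ for $r=1,\ldots,k$. When $q\neq p+1$, the value $\delta$ is \emph{critical} if some degree is not regular, that is, if
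\[
\delta=\frac{2k-r+p-q}{p-q+1}\quad\text{for some integers }1\leqslant r\leqslant k .
\]
\end{definition}

These are exactly the critical values of \cite{MR}.

\subsection{The construction}
The following statement holds for all $p$ and $q$.

\begin{proposition}\label{degree}
If $k$ is regular, then $\sigma_k$ has exactly one projectively equivariant linear section $Q_k\colon\S^k_\delta\to\D^k$. It is given by
\begin{equation}\label{formula}
Q_k(S)=\sum_{r=0}^kC_{k,r}\,\Qa(\dive^rS),
\end{equation}
where $C_{k,0}=1$ and
\[
C_{k,r}=\frac1{r!}\prod_{j=1}^r\frac{(p-q+1)\lambda+k-j}{p-q+2k-j-(p-q+1)\delta}.
\]
\end{proposition}

\begin{proof}
The eigenspace $V_k=\{P\in\D^k:\cc P=\alpha_kP\}$ is stable under the projective vector fields, because they commute with $\cc$. Write $P\in\D^k$ as $S_0+\cdots+S_k$ with $S_r\in\S^{k-r}_\delta$, so that $\sigma_k(P)=S_0$. By (\ref{C}), $P$ belongs to $V_k$ if and only if
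\[
r\,(n+2k-r-d)\,S_r=(w+k-r)\dive S_{r-1}\qquad(r=1,\ldots,k).
\]
As $k$ is regular, this means that $S_r=C_{k,r}\dive^rS_0$ for all $r$. The equivariant map $\sigma_k\colon V_k\to\S^k_\delta$ is thus bijective. Its inverse is (\ref{formula}), which is therefore equivariant.

Let $Q'$ be any equivariant linear section. The operator $\cc$ is a noncommutative polynomial in the $\L_X$, with $X$ projective. The same polynomial in the $L_X$ is the operator induced by $\cc$ on $\S^k_\delta$, that is, $\alpha_k\Id$. Hence $\cc\circ Q'=\alpha_kQ'$. So $Q'$ takes its values in $V_k$, and $Q'=Q_k$.
\end{proof}

\begin{theorem}[Mathonet--Radoux]\label{main}
Suppose that $q\neq p+1$ and that $\delta$ is not critical. Then there is a unique projectively equivariant quantization $\S_\delta\to\D_{\lambda,\mu}$, and its restriction to $\S^k_\delta$ is given by (\ref{formula}).
\end{theorem}

\begin{proof}
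Every degree is regular, so Proposition~\ref{degree} applies to each of them.
\end{proof}

\begin{remark}
The dimensions enter the computation only through $\sum_i(-1)^i=p-q$ in (\ref{contr}). This is why (\ref{formula}) is the even formula of \cite{LO,DO} with the superdimension in place of the dimension.
\end{remark}

\section{The case of $\pgl(p+1|p+1)$}

\subsection{The setting}
Let $q=p+1$. Then $n=-1$ and $w=v=d=0$ for all $\lambda$ and $\mu$. Degree $0$ is trivially regular. So is every $k\geqslant2$, since $n+2k-r-d\geqslant k-1>0$ for $r\leqslant k$. Only degree $1$ remains to be treated.

\subsection{Construction of the quantization}

\begin{theorem}[Mathonet--Radoux]\label{special}
Suppose that $q=p+1$ and let $\lambda,\mu,t\in\R$. Define $Q\colon\S_\delta\to\D_{\lambda,\mu}$ by (\ref{formula}) on $\S^k_\delta$ for $k\neq1$, and by
\[Q(S)=\Qa(S)+t\dive S\qquad\text{for }S\in\S^1_\delta .\]
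Then $Q$ is a quantization that is equivariant under $\pgl(p+1|p+1)$, and in particular under $\psl(p+1|p+1)$.
\end{theorem}

\begin{proof}
Proposition~\ref{degree} covers the degrees $k\neq1$. Let $X$ be a projective vector field and regard $S\in\S^1_\delta$ as a vector field. By (\ref{divs}), $c=\dive X$ is a constant. Formulas (\ref{Lexp}) and (\ref{cocycle}) then give
\[
\L_X=[X,\cdot\,]+\delta c,\qquad L_XS=[X,S]+\delta cS,\qquad\dive[X,S]=X(\dive S).
\]
Consequently
\[
\L_XQ(S)=[X,S]+t\,X(\dive S)+\delta c\,(S+t\dive S)=Q(L_XS).\qedhere
\]
\end{proof}

\end{document}
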